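# Sharp Bohr–Sommerfeld rules with half-forms: Hölder symbols and non-integrable complex structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charles proved that the eigenvalues of a smooth self-adjoint Toeplitz operator on a compact Kähler curve satisfy a half-form Bohr–Sommerfeld rule with error $O(k^{-2})$. We prove the rule for $C^s$ symbols, with error $O(k^{1/2-s})$ for $1<s\le2$ and $O(k^{-(s+1)/2})$ for $2\le s\le3$. These exponents are optimal. In particular, the rule resolves individual eigenvalues for all $C^s$ symbols exactly when $s>3/2$. The level spacing law holds for every $C^1$ symbol. We also prove the half-form rule for commuting smooth Toeplitz operators on any compact prequantized symplectic manifold, without an integrable complex structure.

## 1. Introduction

### 1.1 Setting

Let $(M,\omega)$ be a compact symplectic manifold of dimension $2n$, with a compatible almost complex structure $J$, metric $g=\omega(\cdot,J\cdot)$ and Laplacian $\Delta=\operatorname{div}\operatorname{grad}$. Let $L,K$ be Hermitian line bundles with unitary connections, $L$ having curvature $-i\omega$. Put $h=1/k$ and
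$$\square=2h\,(\nabla^{0,1})^*\nabla^{0,1}\quad\text{on sections of }L^k\otimes K.$$
The spectrum of $\square$ lies in $[0,Ch]\cup[c,\infty)$ with $c>0$ (see §2). Let $\mathcal H_k$ be the spectral subspace for $[0,Ch]$ and $\Pi$ its projector. In the holomorphic setting of [C2], and in particular whenever $n=1$, we have $\mathcal H_k=H^0(M,L^k\otimes K)$ for large $k$.

Write $T_k(f)=\Pi f:\mathcal H_k\to\mathcal H_k$. A *smooth Toeplitz operator* has the form $T_k(f_k)+O(h^\infty)$, where $f_k$ has an expansion in powers of $h$ in $C^\infty(M)$. As in [C2], its normalized symbol is
$$f_k+\tfrac h4\Delta f_k=f_0+hf_1+O(h^2).$$

Let $\gamma$ be a loop in a Lagrangian torus $\Gamma$. When $n=1$, $\gamma=\Gamma$ is an embedded $C^1$ circle. Near $\Gamma$, choose a square root $\delta$ of $\Lambda^{n,0}T^*M$. Give it the connection induced by the Chern connection, that is, the unitary connection with $(0,1)$-part $\bar\partial$. Let $e^{i\mathcal A}$ and $e^{i\mathcal A_1}$ be the holonomies of $L$ and $K\otimes\delta^{-1}$ along $\gamma$. The unit vectors of $\delta|_\Gamma$ whose square restricts to a positive volume element of $\Gamma$ form a double cover. Let $\epsilon\in\{0,1\}$ be its monodromy along $\gamma$. The phase
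$$\Theta_k(\gamma)=k\mathcal A+\mathcal A_1+\pi\epsilon\in\mathbb R/2\pi\mathbb Z$$
does not depend on $\delta$, since twisting $\delta$ changes $\mathcal A_1$ and $\pi\epsilon$ by the same multiple of $\pi$.

For discrete multisets $\Lambda,\Lambda'$ and a compact set $I$, write $d_I(\Lambda,\Lambda')\le\varepsilon$ if there are injections $\Lambda\cap I\to\Lambda'$ and $\Lambda'\cap I\to\Lambda$ that move each point by at most $\varepsilon$. If $I$ is an interval, Hall's theorem shows that this is equivalent to
$$\#(\Lambda\cap[x,x'])\le\#(\Lambda'\cap[x-\varepsilon,x'+\varepsilon])\quad\text{for all }[x,x']\subset I,\tag{1}$$
together with the symmetric inequalities. The triangle inequality holds after slightly enlarging $I$.

### 1.2 Previous results

Charles's main theorem [C2, Theorem 2.1] concerns $n=1$ and a smooth self-adjoint Toeplitz operator with $f_1=0$. On a compact interval of regular values, the spectrum is within $d_I$-distance $O(k^{-2})$ of the values of $f_0$ on the level circles with $\Theta_k=0$. Corrections to all orders, and commuting operators on Kähler manifolds, are treated in [C1, C2].

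Le Floch extended the rule to elliptic and hyperbolic critical values [L1, L2]. For analytic data, Deleporte and Le Floch obtained exponentially small errors and allowed non-self-adjoint perturbations [DL]; see also Réguer [R] and the survey [V]. All these results assume $C^\infty$ or analytic symbols.

For finite regularity, norm, product and commutator estimates are known [BMMP, CP], as are optimal Weyl laws for differential operators [Mi]. These do not locate eigenvalues more finely than their spacing.

The introduction of [C2] expects its result to extend to symplectic manifolds without an integrable complex structure. The subprincipal calculus was later constructed in that setting [C3]. I know of no earlier Bohr–Sommerfeld theorem for Toeplitz operators with Hölder symbols, nor of an earlier proof of the half-form rule for joint spectra in the non-integrable case.

### 1.3 New results

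For $s>1$, $C^s$ means that the derivatives of order $\lceil s\rceil-1$ are Hölder with exponent $s+1-\lceil s\rceil$. Thus $C^3$ here means $C^{2,1}$.

Let $n=1$. For a rough symbol $f_k$, we replace the normalized symbol by the Gaussian mean
$$F_k(x)=\frac1\pi\int_{T_xM}f_k\big(\exp_x(\sqrt h\,v)\big)e^{-|v|^2}dv .$$
Let $\Sigma_k$ be the multiset that contains a regular value $\lambda$ of $F_k$ once for each component $\gamma$ of $F_k^{-1}(\lambda)$ with $\Theta_k(\gamma)=0$. Put
$$\rho(s)=\min\Big(s-\frac12,\ \frac{s+1}2\Big).$$

**Theorem A.** *Let $n=1$ and $1<s\le3$. Let $f_k$ be real, bounded in $C^s(M)$ and uniformly convergent to $f$ (for example $f_k=f$). If $I$ is a compact interval of regular values of $f$, then*
$$d_I\big(\operatorname{Sp}T_k(f_k),\Sigma_k\big)=O(k^{-\rho(s)}).$$

For smooth Toeplitz operators, $F_k=f_0+hf_1+O(h^2)$. So the case $s=3$ contains Charles's theorem, which our proof does not use.

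**Theorem B.** *For every $s\in(1,3]$ there are a real $f\in C^s$ on a flat torus, independent of $k$, a compact interval $I$ of regular values, and $c>0$ such that*
$$d_I\big(\operatorname{Sp}T_k(f),\Sigma_k\big)\ge ck^{-\rho(s)}$$
*for infinitely many $k$. If $s\le3/2$, then for these $k$ some eigenvalue in $I$ is at distance at least $c/k$ from $\Sigma_k$.*

**Theorem C.** *Let $n=1$ and let $f\in C^1(M)$ be real. Let $I$ be a compact interval of regular values with $f^{-1}(I)$ connected, and put $\mathsf T(\lambda)=\frac d{d\lambda}\operatorname{area}\{f<\lambda\}$. For large $k$, the eigenvalues of $T_k(f)$ in $I$ are simple. Consecutive ones $\lambda<\lambda'$ satisfy, uniformly,*
$$k(\lambda'-\lambda)=2\pi/\mathsf T(\lambda)+o(1).$$

Now let $n$ and $J$ be arbitrary. Let $T^1,\dots,T^n$ be commuting self-adjoint smooth Toeplitz operators with normalized symbols $f_0^j+hf_1^j+O(h^2)$. Define $X_j$ by $\iota_{X_j}\omega=-df_0^j$. Each component $\Gamma$ of a regular fibre of $f_0=(f_0^j)$ is a Lagrangian torus. Define a 1-form $\alpha$ on $\Gamma$ by $\alpha(X_j)=f_1^j$. Let $\Sigma_k'$ contain $E$ once for each component $\Gamma$ of $f_0^{-1}(E)$ such that
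$$\Theta_k(\gamma)\equiv\oint_\gamma\alpha\pmod{2\pi}\quad\text{for all loops }\gamma\subset\Gamma .$$

**Theorem D.** *Every regular value of $f_0$ has a compact neighbourhood $I$ such that the joint spectrum satisfies*
$$d_I\big(\operatorname{Sp}(T^1,\dots,T^n),\Sigma'_k\big)=O(k^{-2}).$$

We do not treat critical values, and we do not improve the known remainders for smooth or analytic symbols in the Kähler case.

**Methods.** Wave-packet reductions go back to [CF, BG], and their use for rough coefficients to Tataru [T]. The expansion with parity in §3 is in the spirit of [MM], and the averaging in §7 is classical [CdV]. The key step is Proposition 6, which gives the sharp exponent by a congruence and Sylvester's law of inertia.

## 2. Standard facts

Since $d\omega=0$, on any Hermitian line bundle $2(\nabla^{0,1})^*\nabla^{0,1}$ equals $\nabla^*\nabla$ minus the contraction of $i$ times the curvature with $\omega$. Hence $k\square=\nabla^*\nabla-nk+\Phi$ for a fixed real function $\Phi$. For such operators, [MM, (0.3) and Theorem 0.1] give the spectral gap stated above and
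$$\Pi(y,y)=(2\pi h)^{-n}(1+O(h)).\tag{2}$$
Elliptic regularity gives
$$\sup|u|\le h^{-C}(\|u\|+\|\square^{n+1}u\|).\tag{3}$$
Put $r_h=h^{1/2-1/(8n+4)}$. Then
$$\Pi(y,y')=O(h^\infty)\quad\text{if }d(y,y')\ge r_h .\tag{4}$$
Indeed, $\Pi=\varphi(\sqrt\square)$ for a fixed even $\varphi\in C_c^\infty$, and $\cos(t\sqrt\square)$ propagates at speed $\sqrt h$. Only the rapidly decaying tail of $\hat\varphi$ contributes at distance $r_h$, so (3) gives (4). By (2), (4) and Schur's test, $\|[\chi,\Pi]\|=O(h^{1/4})$ for smooth $\chi$.

Let $Y=\mathbb T^n\times\mathbb R^n\ni(q,p)$, with $\mathbb T=\mathbb R/2\pi\mathbb Z$ and symplectic form $\sum dp_j\wedge dq_j$. Let $u^w$ denote $h$-Weyl quantization on $L^2(\mathbb T^n)$, and let $D=-i\partial$. We write $\partial^l$ for any derivative of order $l$, and $u\in S(m)$ if $|\partial^lu|\le C_l\,m\,h^{-l/2}$ for all $l\geq 0$. We use two facts [Z, Chapters 4 and 5].

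**(P1)** (Calderón–Vaillancourt.) $\|u^w\|\le C\sum_{l\le l_0}h^{l/2}\sup|\partial^lu|$. The same bound holds for amplitudes $u(x,x',p)$.

**(P2)** If $\partial u\in S(m)$ and $\partial v\in S(m')$, then $u^wv^w=(uv)^w+O(hmm')$ in norm. This is the first-order Taylor formula for the Moyal product.

## 3. A wave-packet normal form

### 3.1 Charts

A *chart* is an open set $\Omega\subset M$ identified symplectically with a bounded open subset of $Y$, together with unitary frames of $L$ and $K$ in which the connections are $d-ip\cdot dq$ and $d-i\kappa$. Repeated indices are summed.

The bundle $T^{0,1}$ has a frame
$$\bar Z_j=\partial_{q_j}-i\sigma_{jl}\partial_{p_l},$$
where $\sigma=a+ib$ is symmetric and $a>0$. After slightly shrinking $\Omega$, extend $\sigma$ and $\kappa$ to $Y$, with $\sigma=1$ and $\kappa=0$ outside a compact set. We have
$$g=dq\cdot a\,dq+(dp-b\,dq)\cdot a^{-1}(dp-b\,dq),\qquad g(Z_j,\bar Z_l)=2a_{jl}.$$
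Therefore, with $(a^{jl})=a^{-1}$,
$$\square=h\,\nabla_{\bar Z_l}^*a^{jl}\nabla_{\bar Z_j},\qquad\Delta=(Z_l+\operatorname{div}Z_l)\,a^{jl}\bar Z_j .\tag{5}$$

The forms $\zeta_j=dp_j+i\sigma_{jl}dq_l$ are of type $(1,0)$, with dual frame $\frac1{2i}a^{jl}Z_l$. The form $\zeta=(\det a)^{-1/2}\zeta_1\wedge\dots\wedge\zeta_n$ has constant norm, so $\nabla\zeta=-i\vartheta\otimes\zeta$ with $\vartheta$ real.

Now $\nabla_{\bar Z_m}\zeta$ is the $(n,0)$-part of the Lie derivative along $\bar Z_m$. The Lie derivative of $\zeta_j$ is $i(\bar Z_m\sigma_{jl})dq_l-i\,d\sigma_{jm}$. Taking the trace gives
$$\vartheta(\bar Z_m)=-\tfrac12\operatorname{tr}(a^{-1}\bar Z_mb)-\tfrac i2a^{jl}Z_l\sigma_{jm}.\tag{6}$$

Take $\delta$ trivialized by $\zeta^{1/2}$. On a Lagrangian graph $p=\phi(q)$, the form $\zeta$ restricts to $(\det a)^{-1/2}\det(\phi'+i\sigma)\,dq$. The determinant has a continuous square root on the convex set of symmetric matrices with positive imaginary part, so $\epsilon=0$. Hence, for loops in such a graph,
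$$\Theta_k(\gamma)=\oint_\gamma(k\,p\cdot dq+\beta),\qquad\beta:=\kappa-\tfrac12\vartheta .\tag{7}$$

### 3.2 The transform

A *profile* is an $h$-dependent function $\psi(y,t)$ that is bounded in $C_b^\infty(Y;\mathcal S(\mathbb R^n))$. For periodic $u$ and $y=(q,p)$, put
$$V_\psi u(y)=h^{-3n/4}\int_{\mathbb R^n}e^{-ip\cdot(x-q)/h}\,\psi\Big(y,\frac{x-q}{\sqrt h}\Big)u(x)\,dx .$$
We record four rules.

**(R1)** Let $W(y,t,\eta)=\int e^{-i\xi\cdot\eta}\,\bar\psi(y,t+\frac\xi2)\psi(y,t-\frac\xi2)\,d\xi$. Unfolding the integral over $Y$ shows that $V_\psi^*fV_\psi=(\mathcal Wf)^w$, where
$$\mathcal Wf(z)=h^{-n}\!\int_{\mathbb R^{2n}}\!W\Big(y,\frac{z-y}{\sqrt h}\Big)f(y)\,dy=\int\widetilde W(z,w)f(z+\sqrt hw)\,dw\tag{8}$$
and $\widetilde W(z,w)=W(z+\sqrt hw,-w)$. No smoothness of $f$ is needed. By (P1), $V_\psi:L^2(\mathbb T^n)\to L^2(Y)$ is uniformly bounded.

**(R2)** Put $A_j=\partial_{t_j}+\sigma_{jl}t_l$ and $B_j=\bar Z_j-i\kappa(\bar Z_j)$, the latter acting on $y$. Differentiation shows that $\sqrt h\,\nabla_{\bar Z_j}$ acts on profiles as $-A_j+\sqrt hB_j$, and likewise for the adjoints. So $\square V_\psi=V_{\mathcal L\psi}$, with
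$$\mathcal L=(A_l^*-\sqrt hB_l^*)\,a^{jl}\,(A_j-\sqrt hB_j)=\mathcal L_0+\sqrt h\,\mathcal L_1+h\mathcal L_2 .$$

**(R3)** For $c\in C_b^\infty(Y)$ we have $V_\psi c^w=V_{\mathcal R_c\psi}$. Here $\mathcal R_c$ is the Weyl quantization in $t$, with Planck constant $1$, of $c(q+\sqrt ht,p-\sqrt h\eta)$. Taylor's formula expands $\mathcal R_c$ in powers of $\sqrt h$, with leading term $c(y)$.

**(R4)** Integration by parts bounds the kernel of $V_\psi V_{\psi'}^*$ by $C_Nh^{-n}(1+d(y,y')/\sqrt h)^{-N}$ for every $N$.

**Proposition 1.** *There is a profile $\psi\sim\sum h^{m/2}\psi_m$, with $\psi_m$ of parity $(-1)^m$ in $t$, such that $V=V_\psi$ and $G=VV^*$ satisfy the following.*

1. *$\mathcal W1-1=O(h^\infty\langle p\rangle^{-\infty})$ with all derivatives. In particular $V^*V=1+O(h^\infty)$.*
2. *$G(y,y)=(2\pi h)^{-n}(1+O(h))$, and $h^{-m}\square^mG$ satisfies the bound (R4) for every $m$.*
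3. *For $f\in C_b^\infty$, we have $\mathcal Wf=f+h(\frac14\Delta f+Xf)+O(h^2)$ in $C_b^\infty$, where $\iota_X\omega=-\beta$.*

*Moreover $\widetilde W\sim\sum h^{m/2}\widetilde W_m$, with $\widetilde W_m$ of parity $(-1)^m$ in $w$ and $\widetilde W_0=\pi^{-n}e^{-g_z(w,w)}$.*

*Proof.* Let $\psi_0$ be the positive multiple of $e^{-t\cdot\sigma t/2}$ with $\|\psi_0\|^2=(2\pi)^{-n}$. Norms and inner products in this proof are taken in $t$. Let $\mathcal P$ consist of $\psi_0$ times polynomials in $t$ with coefficients in $C_b^\infty(Y)$.

We have $A_j\psi_0=0$ and $[A_j,A_l^*]=2a_{jl}$. So the functions $(A^*)^\nu\psi_0$ form a basis of $\mathcal P$ over $C_b^\infty(Y)$, and they are eigenfunctions of $\mathcal L_0$ with eigenvalues $2|\nu|$. Thus $\mathcal L_0$ is invertible on the part of $\mathcal P$ orthogonal to $\psi_0$.

We solve $\mathcal L\psi=h\mathcal R_c\psi$ formally, with $c\sim\sum h^lc_l$. In both $\mathcal L$ and $\mathcal R_c$, the coefficient of $h^{m/2}$ preserves $\mathcal P$ and multiplies parity by $(-1)^m$. At order $h^{m/2}$, the equation says that $\mathcal L_0\psi_m$ equals a known element of $\mathcal P$ of parity $(-1)^m$, plus $c_{m/2-1}\psi_0$ if $m$ is even.

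For odd $m$, the right side is orthogonal to $\psi_0$, and we take the odd solution. For even $m$, choose $c_{m/2-1}$ to make it orthogonal. Then add to $\psi_m$ a real multiple of $\psi_0$ so that the coefficient of $h^{m/2}$ in $\mathcal W1$ vanishes. This is possible because that coefficient is $2(2\pi)^n\operatorname{Re}\langle\psi_m,\psi_0\rangle$ plus known terms. The odd coefficients of $\mathcal W1$ vanish by parity.

Outside a compact set, the construction gives $\psi_m=0$ for $m\ge1$. Borel summation now gives (i). It also gives $\square^mV=h^mV(c^w)^m+V_{O(h^\infty)}$. Together with $G(y,y)=h^{-n}\|\psi\|^2+O(h^\infty)$, this proves (ii). The statements on $\widetilde W$ follow from Taylor's formula and a Gaussian integral.

They in turn give (iii) for some real vector field $X$, which we now compute. The equation at order $\sqrt h$ is
$$a^{jl}A_l^*(A_j\psi_1-B_j\psi_0)=0.$$
Pairing with $A_m^*\psi_0$ gives $\langle A_m\psi_1,\psi_0\rangle=\langle B_m\psi_0,\psi_0\rangle$. The Gaussian $|\psi_0|^2$ has constant mass and covariance $a^{-1}/2$. Hence
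$$i(2\pi)^n\langle A_m\psi_1,\psi_0\rangle=\kappa(\bar Z_m)+\tfrac14\operatorname{tr}(a^{-1}\bar Z_mb).\tag{9}$$

Fix $y$, and let $u$ be the affine function with $u(y)=0$ and $du=\zeta_m(y)$. Applying the transpose of (8) to $u$ at $y$ gives
$$h\big(\tfrac14\Delta u-Xu\big)(y)+O(h^2)=\int W(y,w)\,u(y+\sqrt hw)\,dw=i\sqrt h\,(2\pi)^n\langle A_m\psi,\psi\rangle .$$
So $(\frac14\Delta u-Xu)(y)$ equals (9). Now $Xu(y)=\omega(X,\bar Z_m)$. Also $\bar Z_ju=-i(\sigma_{jm}-\sigma_{jm}(y))$, so (5) gives $\Delta u(y)=-ia^{jl}Z_l\sigma_{jm}$. Comparing with (6),
$$-\omega(X,\bar Z_m)=(\kappa-\tfrac12\vartheta)(\bar Z_m).$$
Both 1-forms are real, so $\iota_X\omega=-\beta$. ∎

**Lemma 2.** *On compact subsets of $\Omega\times\Omega$, we have $\Pi(y,y')=G(y,y')+O(h^\infty)$.*

*Proof.* Let $\chi\in C_c^\infty(\Omega)$ equal $1$ on a neighbourhood of the points considered, and put $g_y=\chi G(\cdot,y)$. By Proposition 1(ii) and the off-diagonal decay of the derivatives of $G$, we have $\|\square^mg_y\|=O(h^{m-n})$ for all $m$. The spectral gap and (3) give $\Pi g_y=g_y+O(h^\infty)$ uniformly.

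Put $e_y=\Pi(\cdot,y)-g_y$. The kernel of $G^2-G$ is $O(h^\infty)$, so expanding the inner product gives
$$\langle e_{y'},e_y\rangle=(\Pi-G)(y,y')+O(h^\infty)=e_{y'}(y)+O(h^\infty).$$
By (2) and Proposition 1(ii), $\|e_y\|^2=O(h^{1-n})$. By Cauchy–Schwarz,
$$|e_{y'}(y)|^2\le Ch^{1-n}\|e_{y'}\|^2+O(h^\infty).$$
Integrate over $d(y,y')\le r_h$, outside which $e_{y'}$ is negligible. Since $h^{1-n}r_h^{2n}\to0$, we get $\|e_{y'}\|=O(h^\infty)$. The pointwise bound follows. ∎

### 3.3 Comparing spectra

Take disjoint charts $\Omega_i$, compact sets $C_i\subset\Omega_i$, and cutoffs $\chi_i\in C_c^\infty(\Omega_i)$ equal to $1$ near $C_i$. Let $f_k$ be real, continuous and uniformly convergent to $f$. Extend $f_k|_{\Omega_i}$ to a function $\tilde f_{i,k}$ on $Y$ with uniform polynomial growth. Put
$$P_i=V_i^*\tilde f_{i,k}V_i,\qquad\mathcal U(v_i)=\sum_i\Pi\chi_iV_iv_i .$$
A bounded family $u\in\mathcal H_k$ is *concentrated* if its $L^2$ norm outside every neighbourhood of $\bigcup C_i$ is $O(h^\infty)$. A bounded family $(v_i)$ is *concentrated* if the same holds for each $V_iv_i$ and $C_i$, with any polynomial weight.

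**Lemma 3.**

(a) *On concentrated vectors and modulo $O(h^\infty)$, the maps $\mathcal U$ and $\mathcal U^*$ are mutually inverse, preserve inner products, and intertwine $\bigoplus P_i$ with $T_k(f_k)$.*

(b) *Let $I$ be a compact interval. Unit vectors with $(T_k(f_k)-\lambda)u=O(h^\infty)$ and $\lambda\in I$ are concentrated on $f^{-1}(I)$. The corresponding statement holds for eigenvectors of $P_i$ if $n=1$, $\tilde f_{i,k}-p$ is bounded, continuous and uniformly convergent, and $\mathcal W\tilde f_{i,k}-p\in S(1)$.*

(c) *Suppose $f^{-1}(I)\subset\bigcup C_i$. Suppose each $P_i$ is self-adjoint with discrete spectrum, has $O(h^{-n})$ eigenvalues in $I$, and the corresponding eigenvectors are concentrated. Then*
$$d_I\Big(\operatorname{Sp}T_k(f_k),\operatorname{Sp}\bigoplus P_i\Big)=O(h^\infty).$$

*Proof.* (a) Write $\approx$ for equality modulo $O(h^\infty)$. A function concentrated on $C_i$ can be viewed on $M$ or on $Y$. By Lemma 2, (4) and (R4), $\Pi$ and $G_i$ preserve concentration and agree on such functions modulo $O(h^\infty)$.

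If $v$ is concentrated in the $i$-th summand, then $w=V_iv$ satisfies $w\approx G_iw\approx\Pi w\approx\mathcal Uv$. Therefore $\mathcal U^*\mathcal Uv\approx v$ and
$$T_k(f_k)\,\mathcal Uv\approx G_i\tilde f_{i,k}w=V_iP_iv\approx\mathcal UP_iv .$$
If $u$ is concentrated, then $\chi_iu\approx\Pi\chi_iu\approx G_i\chi_iu$. So $\mathcal U^*u$ is concentrated and $\mathcal U\mathcal U^*u\approx u$.

(b) Let $\lambda_+=\max I$, and let $\mu(t)$ be the integral of $|u|^2$ over $\{f\ge\lambda_++t\}$, for $t>0$. Choose a smooth $\chi\ge0$ equal to $1$ on this set and to $0$ on $\{f\le\lambda_++2t/3\}$. For small $h$,
$$\tfrac t2\mu(t)\le\langle(f_k-\lambda)u,\chi u\rangle\approx\langle(f_k-\lambda)u,[\chi,\Pi]u\rangle .$$
By (4), the last term is $O(h^{1/4}\mu(t/3))+O(h^\infty)$. Iterating gives $\mu(t)=O(h^\infty)$. Energies below $I$ are treated in the same way.

For an eigenvector $v$ of $P_i$, the equation gives $\|(hD)^Nv\|=O(1)$ for all $N$. Since $pV_\psi=V_\psi hD+\sqrt hV_{D_t\psi}$, the function $w=V_iv$ satisfies $\|\langle p\rangle^Nw\|=O(1)$. Also $G_iw\approx w$ and $G_i(\tilde f_{i,k}-\lambda)w\approx0$. The same argument applies with $G_i$ in place of $\Pi$, because $d\chi$ has compact support. Cauchy–Schwarz restores the weights.

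(c) Take the eigenvectors of one operator with eigenvalues in $[x,x']\subset I$. There are $O(h^{-n})$ of them. By (a), their images span a space of the same dimension. On this space the other operator, minus $(x+x')/2$, has norm at most $(x'-x)/2+O(h^\infty)$. The spectral theorem gives (1). ∎

## 4. Rough operators on the circle

In §§4–6 we have $n=1$.

**Lemma 4.** *For bounded self-adjoint $B$, the eigenvalues of $hD+B$ have a unique nondecreasing enumeration $\lambda_j(hD+B)$, $j\in\mathbb Z$, that is continuous in $B$ and satisfies $\lambda_j(hD)=hj$. Along a segment $B+tR$, each $\lambda_j$ is piecewise smooth, with derivative $\langle Ru_t,u_t\rangle$ for a corresponding unit eigenvector $u_t$. In particular, $\lambda_j$ is $1$-Lipschitz in $B$.*

*Proof.* These operators have compact resolvent and spectrum unbounded in both directions. Nondecreasing enumerations extend continuously to nearby operators, and any two differ by a shift. The space of $B$ is convex, so there is no monodromy. The derivative formula is analytic perturbation theory [Ka, Chapter VII]. ∎

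**Lemma 5.** *Suppose $H-p\in S(1)$ and $\partial_p^3H\in S(m')$. Let $\varphi$ be real, with $e^{i\varphi/h}$ periodic, $\varphi''\in S(1)$ and $\varphi'''\in S(m)$. Then*
$$e^{-i\varphi/h}H^we^{i\varphi/h}=H(q,p+\varphi'(q))^w+O(h^2mm').$$

*Proof.* Put $q=(x+x')/2$. The left side has amplitude $H(q,p+\xi)$, where
$$\xi=\frac{\varphi(x)-\varphi(x')}{x-x'}=\varphi'(q)+(x-x')^2R(x,x'),\qquad R\in S(m).$$
The difference of the two amplitudes thus contains the factor $(x-x')^2$. Two integrations by parts in $p$ replace this difference by
$$-h^2R\int_0^1\partial_p^3H\big(q,\,p+(1-t)\varphi'(q)+t\xi\big)\,dt\in S(h^2mm').$$
Apply (P1). ∎

For $m\geq1$, put $M_m=\max(1,h^{(s-m)/2})$. Then
$$M_{i+1}M_{j+1}\le M_{i+j+1},\qquad M_{m+1}\le h^{-1/2}M_m,\qquad hM_2^2\to0,\qquad h^2M_2M_3=h^{\rho(s)}.\tag{10}$$

**Proposition 6.** *Let $H$ be real, with $H-p$ uniformly bounded, $\partial_pH\ge c>0$ and $|\partial^mH|\le C_mM_m$ for $m\ge1$. Define $\Lambda_j$ by $\oint_{H=\Lambda_j}p\,dq=2\pi hj$. Then, uniformly in $j$,*
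$$\lambda_j(H^w)=\Lambda_j+O(h^{\rho(s)}).$$

*Proof.* Write $\{H=\lambda\}$ as a graph $p=\phi(q)$, with mean $\bar\phi$. Then
$$H(q,p+\phi-\bar\phi)-\lambda=(p-\bar\phi)\,e,\qquad e=\int_0^1\partial_pH\big(q,\phi+t(p-\bar\phi)\big)dt\ge c .$$
By (10), the chain rule and induction give $|\partial^m\phi|\le C_mM_m$ for $m\ge1$, and $|\partial^me|+|\partial^m\sqrt e|\le C_mM_{m+1}$ for $m\ge0$.

Put $D_0=hD-\bar\phi$ and $E=e^w$. Let $\varphi$ be a periodic primitive of $\phi-\bar\phi$. Lemma 5 gives
$$e^{-i\varphi/h}(H^w-\lambda)e^{i\varphi/h}=Q+O(h^{\rho(s)}),\qquad Q=\tfrac12(ED_0+D_0E).\tag{11}$$
By (P2), $E=((\sqrt e)^w)^2+O(hM_2^2)$. Also by (P2), $(e^{-1/2})^w$ inverts $(\sqrt e)^w$ up to $O(hM_2^2)$. So $E\ge c'>0$ for small $h$. Moreover $[E,D_0]=ih(\partial_qe)^w$, and therefore
$$[E,[E,D_0]]=O(h^2M_2M_3).\tag{12}$$

Let $A=E^{1/2}$. The operator $(E-1)D_0=Q-D_0+\frac12[E,D_0]$ is bounded. Hence $(A-1)D_0=(A+1)^{-1}(E-1)D_0$ and its adjoint are bounded.

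The map $\mathcal M:R\mapsto AR+RA$ on bounded operators has the uniformly bounded inverse $R\mapsto\int_0^\infty e^{-tA}Re^{-tA}dt$. It commutes with $[A,\cdot]$, and $[E,\cdot]=\mathcal M[A,\cdot]$. By (12),
$$Q-AD_0A=\tfrac12[A,[A,D_0]]=\tfrac12\mathcal M^{-2}[E,[E,D_0]]=O(h^{\rho(s)}).\tag{13}$$

Conjugation by $e^{it\varphi/h}$, $0\le t\le1$, is continuous and isospectral, so it preserves each $\lambda_j$. By (11), (13) and Lemma 4,
$$\lambda_j(H^w)-\lambda=\lambda_j(AD_0A)+O(h^{\rho(s)}).$$
Suppose $\bar\phi\notin h\mathbb Z$, and put $A_t=1+t(A-1)>0$. The operators $A_tD_0A_t$ form a continuous path of injective bounded perturbations of $hD$. So $\lambda_j(AD_0A)$ has the sign of $\lambda_j(D_0)=hj-\bar\phi$.

Finally, $\bar\phi$ is continuous and strictly increasing in $\lambda$, and equals $hj$ at $\Lambda_j$. Letting $\lambda\to\Lambda_j$ from each side gives the two required inequalities. ∎

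## 5. Proofs of Theorems A and C

### 5.1 Reduction to the circle

Enlarge $I$ slightly. Then $f^{-1}(I)$ is a finite union of annuli. On each, choose a smooth vector field $\Xi$ with $\Xi f>0$, and a smooth circle $C^1$-close to a level curve. Flowing this circle along $\Xi$ gives smooth coordinates $(q,t)$ with $\Xi=\partial_t$. Orient $q$ so that $\omega=w\,dt\wedge dq$ with $w>0$, and put $p=\int_0^tw\,dt$.

The bundles $L,K$ are trivial on the annulus, and the connection form of $L$ differs from $p\,dq$ by a closed form. After adding a constant to $p$ and changing the frame, we obtain a chart with $\partial_pf\ge c>0$. Both $f_k$ and $F_k$ converge to $f$ in $C^1$, so their level curves are graphs over $q$.

Choose a cutoff $\chi$ equal to $1$ on a slightly smaller annulus, nonincreasing in $p$ above it and nondecreasing below it. Put
$$\tilde f_k=\chi f_k+(1-\chi)(p\pm C),$$
with $+$ above and $-$ below. For large $C$, we have $\partial_p\tilde f_k\ge c'>0$. In the setting of Theorem A, $\tilde f_k-p$ is bounded in $C^s(Y)$. We use the smaller annulus as the chart and put $H=\mathcal W\tilde f_k$.

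### 5.2 Proof of Theorem A

Fix $z$, and let $\tau$ be the Taylor polynomial of $\tilde f_k$ at $z$ of degree $\lceil s\rceil-1\le2$. Then $|\tilde f_k-\tau|(y)\le C|y-z|^s$. Apply the first formula in (8) to $\tilde f_k-\tau$. Apply the second to $\tau$, using parity and Proposition 1(i). This gives
$$\partial^mH(z)=\partial^m\tau(z)+O(h+h^{(s-m)/2}).\tag{14}$$
So Proposition 6 and Lemma 3(b),(c) apply. It remains to compare the points $\Lambda_j$ with $\Sigma_k$.

We claim that on compact subsets of the chart,
$$H=F_k+h\,XH+O(h^{(s+1)/2}).\tag{15}$$
Put $F^0(z)=\int\widetilde W_0(z,w)\tilde f_k(z+\sqrt hw)\,dw$. The kernel $\widetilde W-\widetilde W_0$ is $O(\sqrt h)$ in $\mathcal S$. By parity and Proposition 1(i), its moments of orders $0,1,2$ are respectively
$$O(h^\infty),\qquad\sqrt h\,X'+O(h^{3/2}),\qquad O(h),$$
for a smooth vector field $X'$. Splitting $\tilde f_k=\tau+(\tilde f_k-\tau)$ gives
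$$H=F^0+hX'f_k+O(h^{(s+1)/2}).$$

Next, for $|v|\le h^{-1/4}$,
$$\exp_z(\sqrt hv)=z+\sqrt hv+h\Gamma_2(v)+h^{3/2}\Gamma_3(v)+O(h^2|v|^4),$$
with $\Gamma_l$ homogeneous of degree $l$. Larger $v$ contribute $O(h^\infty)$. Since $|d(\tilde f_k-\tau)|(y)\le C|y-z|^{s-1}$, the contribution of $\tilde f_k-\tau$ to $F_k-F^0$ is $O(h^{(s+1)/2})$. In the contribution of $\tau$, the terms of order $h^{3/2}$ are odd in $v$ and integrate to zero. Hence
$$F_k=F^0+hX''f_k+O(h^{(s+1)/2}),$$
where $X''$ is the Gaussian mean of $\Gamma_2$.

The field $X'-X''$ does not depend on the symbol. For smooth symbols, $F_k=f_k+\frac h4\Delta f_k+O(h^2)$, so Proposition 1(iii) gives $X'-X''=X$. Finally, $Xf_k=XH+O(h^{(s-1)/2})$ by (14). This proves (15).

Let $\gamma_H$ and $\gamma_F$ be the level curves of $H$ and $F_k$ at energy $\lambda$, with equations $p=\phi_H(q)$ and $p=\phi_F(q)$. By (15), $\phi_F-\phi_H=O(h)$. Since $h^2M_2\le h^{(s+1)/2}$, Taylor's formula at $\gamma_H$ gives
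$$\phi_F-\phi_H=h\frac{XH}{\partial_pH}\Big|_{\gamma_H}+O(h^{(s+1)/2}).$$
On $\gamma_H$ we have $XH/\partial_pH=\omega(X,\dot\gamma_H)=-\beta(\dot\gamma_H)$. By Stokes' theorem, $\oint_{\gamma_H}\beta=\oint_{\gamma_F}\beta+O(h)$. Thus
$$\oint_{\gamma_H}p\,dq=\oint_{\gamma_F}(p\,dq+h\beta)+O(h^{(s+1)/2}).$$

The left side has $\lambda$-derivative bounded below by a positive constant. The integral on the right is continuous and strictly increasing in $\lambda$, because $\omega+h\,d\beta>0$. By (7), it lies in $2\pi h\mathbb Z$ exactly at the points of $\Sigma_k$ belonging to this annulus. These points therefore correspond one to one to the $\Lambda_j$, with error $O(h^{(s+1)/2})$. Since $\rho(s)\le(s+1)/2$, Theorem A follows. ∎

### 5.3 Proof of Theorem C

There is one annulus, and $\tilde f=\tilde f_k$ has uniformly continuous differential. The proof of (14), with $\tau$ of degree one, gives $H-\tilde f\to0$ in $C^1$ and $\partial^mH=o(h^{(1-m)/2})$ for $m\ge2$. Put $P=H^w$. By Lemma 3 and compactness, it suffices to show that
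$$k\big(\lambda_{j+1}(P)-\lambda_j(P)\big)\to\nu:=2\pi/\mathsf T(\lambda_*)$$
along any sequence with $\lambda_j(P)\to\lambda_*\in I$.

We have $\mathsf T(\lambda_*)=\oint dq/\partial_pf$ over the level curve. Given $\varepsilon>0$, we can therefore choose a smooth $\theta$ with $\theta(q+2\pi)=\theta(q)+2\pi$ and $|\theta'\partial_pf-\nu|\le\varepsilon$ on that curve. Lemma 5 with $\varphi=h\theta$, followed by Taylor's formula, gives
$$e^{-i\theta}Pe^{i\theta}=P+hR,\qquad R=(\theta'\partial_pH)^w+O(\sqrt h).$$
The spectrum of $hD+th\theta'$ is $h(\mathbb Z+t)$. By uniqueness in Lemma 4, conjugation by $e^{i\theta}$ thus shifts the labels by one. Hence
$$\lambda_{j+1}(P)-\lambda_j(P)=\lambda_j(P+hR)-\lambda_j(P)=h\int_0^1\langle Ru_t,u_t\rangle\,dt,$$
where the $u_t$ are unit vectors with $\|(P-\lambda_*)u_t\|\to0$ uniformly.

Put $r=\theta'\partial_p\tilde f-\nu$. Choose a smooth $r_1$ with $|r-r_1(\tilde f-\lambda_*)|\le2\varepsilon$, equal to $r/(\tilde f-\lambda_*)$ for large $|p|$. The symbol $\theta'\partial_pH-\nu-r_1(H-\lambda_*)$ is bounded by $2\varepsilon+o(1)$, and its derivatives of order $m\ge1$ are $o(h^{-m/2})$. By (P1) and (P2),
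$$\|R-\nu-r_1^w(P-\lambda_*)\|\le C\varepsilon+o(1),$$
with $C$ absolute. So $|\langle Ru_t,u_t\rangle-\nu|\le C\varepsilon+o(1)$. Let $\varepsilon\to0$. ∎

## 6. Proof of Theorem B

Let $M=(\mathbb R/2\pi\mathbb Z)\times(\mathbb R/4\mathbb Z)$, with $g=dq^2+dp^2$ and $K$ trivial. Take $L$ with connection $d-ip\,dq$ on $\{|p|<2\}$. Put $r=(q^2+p^2)/2$ and $I=[\frac34,\frac54]$.

Let $\chi_*$ be smooth and nondecreasing, equal to the identity on $[\frac12,\frac32]$, and constant near $0$ and on $[\frac74,\infty)$. For an integer $N$ and $k=N^2$, define
$$\begin{array}{lll}f_*=\chi_*(|p|),&w_N=2\cos Nq\cos Np&\text{if }s\le2,\\ f_*=\chi_*(r),&w_N=\cos Nr&\text{if }s>2.\end{array}$$
We first compute the eigenvalues $\lambda_j$ and the Bohr–Sommerfeld values $\Lambda_j$ in two models.

**Case $s\le2$.** Use the symbol $p+N^{-s}w_N$ on the flat cylinder. Here $\psi=\psi_0$ and $\beta=0$, so
$$H=F_k=p+e^{-1/2}N^{-s}w_N .$$
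Put $\eta=e^{-1/2}N^{1-s}$, $x=j/N$ and $e_j=e^{ijq}$. Then
$$NH^we_j=x\,e_j+\eta\cos(x+\tfrac12)\,e_{j+N}+\eta\cos(x-\tfrac12)\,e_{j-N}.$$
In each residue class modulo $N$, the unperturbed eigenvalues have gap $1$. Second-order perturbation theory gives
$$N\lambda_j=x+\eta^2\big(\cos^2(x-\tfrac12)-\cos^2(x+\tfrac12)\big)+O(\eta^3)=x+\eta^2\sin1\,\sin2x+O(\eta^3).$$
With $\xi=Np$, the level curve $NH=E$ is $\xi+2\eta\cos Nq\cos\xi=E$. The mean of $\xi$ on it is $E-\eta^2\sin2E+O(\eta^3)$. So $N\Lambda_j=x+\eta^2\sin2x+O(\eta^3)$, and
$$\lambda_j-\Lambda_j=-e^{-1}k^{1/2-s}\big((1-\sin1)\sin(2j/N)+o(1)\big).\tag{16}$$
Both expansions are analytic in $\eta$, with corrections smooth and periodic in $x$. Hence both sequences increase in steps $h(1+o(1))$.

On the torus, $f_*^{-1}(I)$ has two components. The map $(q,p)\mapsto(-q,-p)$ identifies their models, so every multiplicity is doubled.

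**Case $s>2$.** Use the symbol $r+N^{-s}\cos Nr$ on the plane, and let $V$ be the inclusion of the Bargmann space in $L^2(\mathbb R^2)$. Lemmas 2 and 3(a),(c) apply, since they use only $V^*V\approx1$ and the kernel estimates for $G$.

The eigenfunctions are the monomials. Their squared moduli are proportional to $r^je^{-r/h}$, so they concentrate at $r=hj$. Two Gaussian integrals give
$$\lambda_j=h(j+1)+N^{-s}\operatorname{Re}\,(1-i/N)^{-j-1},$$
$$F_k=r+\frac h2+N^{-s}\operatorname{Re}\Big[\frac1{1-i/(2N)}\exp\frac{iNr}{1-i/(2N)}\Big].$$
The $\lambda_j$ increase, being means of an increasing function under stochastically increasing Gamma laws. On circles, $\Theta_k=2\pi kr+\pi$. So $\Lambda_j$ is the value of $F_k$ at $r=r_j:=h(j+\frac12)$.

At $r=r_j$, the logarithms of the two complex expressions above are, up to $O(N^{-2})$,
$$iNr-\frac r2+\frac i{2N}-\frac{ir}{3N}\qquad\text{and}\qquad iNr-\frac r2+\frac i{2N}-\frac{ir}{4N}.$$
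Hence
$$\lambda_j-\Lambda_j=k^{-(s+1)/2}\Big(\frac{r_j}{12}e^{-r_j/2}\sin(Nr_j)+o(1)\Big).\tag{17}$$

**The lower bound.** Fix an interval $I'\subset I$ with nonempty interior. By (16) or (17), for large $N$ there are $j<j'$ with $\Lambda_j,\Lambda_{j'}$ in the middle half of $I'$ and
$$\lambda_j-\Lambda_j\ge2ck^{-\rho(s)},\qquad\lambda_{j'}-\Lambda_{j'}\le-2ck^{-\rho(s)}.$$
Here $c\in(0,\frac14)$ is absolute. The interval $[\lambda_j,\lambda_{j'}]$ contains $j'-j+1$ eigenvalues. Its $\frac32ck^{-\rho(s)}$-neighbourhood contains fewer Bohr–Sommerfeld values. So (1) fails at this scale.

If $s\le3/2$, then $k(\lambda_j-\Lambda_j)$ crosses $[-2c,2c]$ in steps $o(1)$. For some $j$ it equals $2c+o(1)$. This $\lambda_j$ is at distance at least $(2c-o(1))/k$ from every Bohr–Sommerfeld value.

**A fixed symbol.** Choose cutoffs $0\le\chi_m\le1$ with pairwise disjoint supports in $I$, each equal to $1$ near an interval $I_m$ with nonempty interior. Put
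$$f=f_*+\sum_{m\ge1}N_m^{-s}\chi_m(f_*)\,w_{N_m}.$$
Choose $N_m$ inductively, so large that the following hold.

- The $m$-th term has $C^s$ norm bounded independently of $m$, and $C^1$ norm at most $2^{-m}/10$.
- For $m>1$, its supremum is at most $2^{-m}N_{m-1}^{-6}$.
- At $k=N_m^2$, the model lower bounds hold on $I_m$, and the spectrum and Bohr–Sommerfeld set of the $m$-th partial sum agree there with the model up to $k^{-3}$.

The first condition is possible because $s>1$. The last is possible by Lemma 3(c) and the Gaussian decay in the definition of $F_k$, since the earlier terms are fixed and vanish near $f_*^{-1}(I_m)$.

The supports are disjoint, so $f\in C^s$. It is $C^1$-close to $f_*$, so $I$ consists of regular values. At $k=N_m^2$, the later terms move the eigenvalues and the Bohr–Sommerfeld values by at most $k^{-3}=o(k^{-\rho(s)})$. Theorem B follows. ∎

**Remark.** The Gaussian mean cannot be dropped from Theorem A. For $f_k=p+N^{-s}\cos Np$ and $k=N^2$, the model eigenvalues are exactly $hj+e^{-1/4}N^{-s}\cos(j/N)$. Using $f_k$ or $f_k+\frac h4\Delta f_k$ in place of $F_k$ leaves an error of order $k^{-s/2}$.

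## 7. Proof of Theorem D

**Local consequences of commutation.** Every point of $M$ lies in a chart. Extend the symbols to $C_b^\infty(Y)$. By Proposition 1(iii), the corresponding operators $P^j$ have, in the chart, Weyl symbols
$$f_0^j+hr^j+O(h^2),\qquad r^j=f_1^j-\beta(X_j).$$
Let $v$ be a periodized Gaussian coherent state centred at a point of the chart. It is concentrated at that point by (R4). Lemma 3(a) gives $\langle[P^i,P^j]v,v\rangle=O(h^\infty)$.

Since the point is arbitrary, the coefficients of the symbol of $[P^i,P^j]$ vanish in the chart, by induction on the power of $h$. The first two give
$$\{f_0^i,f_0^j\}=0,\qquad X_ir^j=X_jr^i .$$
By the Arnold–Liouville theorem, the components $\Gamma$ of regular fibres are Lagrangian tori. The second identity says that $\alpha-\beta$ is closed on $\Gamma$.

The form $\alpha$ is globally defined on $\Gamma$, and the canonical bundle is trivial there. So the curvature of $K|_\Gamma$ is exact. Since $H^2(\Gamma,\mathbb Z)$ is torsion-free, both $K|_\Gamma$ and the flat bundle $L|_\Gamma$ are topologically trivial. Action–angle coordinates, with $p$ shifted by a constant, therefore give a chart around $\Gamma$. In it, $f_0=f_0(p)$ is a local diffeomorphism.

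**Diagonalization.** Let $E_0$ be the regular value and $m_0$ the number of components of its fibre. Take such a chart around each component. Closedness of $\alpha-\beta$ gives smooth real $\nu(p)$ and $\varphi(q,p)$ such that $\alpha-\beta=(\nu+\partial_q\varphi)\cdot dq$ on each torus. Equivalently,
$$r^j=\partial_pf_0^j\cdot(\nu+\partial_q\varphi).\tag{18}$$
Shrink the chart, and extend $\nu$ and $\varphi$ with compact support. Extend $f_0(p)$ to a $C_b^\infty$ map that stays away from $E_0$ outside the chart. Extend the coefficient of $h$ in the symbols so that (18) holds on all of $Y$.

Put $U=(e^{-i\varphi})^w$ and $E(p)=f_0(p+h\nu(p))$. The smooth Weyl calculus shows that $U^*U$ and $UU^*$ are $1+O(h)$, and that
$$P^jU=U\,E^j(hD)+O(h^2),\qquad U^*P^j=E^j(hD)\,U^*+O(h^2).\tag{19}$$
By (7), the Bohr–Sommerfeld condition is $kp-\nu(p)\in\mathbb Z^n$. So near $E_0$, the multiset $\Sigma_k'$ agrees up to $O(h^2)$ with the *model points* $E(h\ell)$, $\ell\in\mathbb Z^n$, from the $m_0$ charts. Near $E_0$, the model points from one chart are $ch$-separated.

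**Multiplicities.** Let $I$ be a small cube around $E_0$. Joint eigenvectors $u$ with eigenvalue in $I$ are concentrated on $f_0^{-1}(I)$, by Lemma 3(b) applied to each $T^j$. By (R3), $Ue^{i\ell\cdot q}$ is concentrated near $p=h\ell$.

By Lemma 3(a) and (19), the maps $u\mapsto U^*\mathcal U^*u$ and $e^{i\ell\cdot q}\mapsto\mathcal UUe^{i\ell\cdot q}$ send joint eigenvectors of one system, with eigenvalue in $I$, to joint $O(h^2)$-quasimodes of the other. They preserve inner products up to $O(h)$.

Join an eigenvalue to a model point if their distance is at most $Rh^2$. Take at most $m_0+1$ of the quasimodes, on either side. Project them on the joint spectral subspace for the $Rh^2$-neighbourhood of their approximate eigenvalues. Each changes by at most $C/R$, so for a large fixed $R$ they remain linearly independent. Thus Hall's condition holds, in both directions, for sets of at most $m_0+1$ points of $I$.

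Suppose Hall's condition fails, and let $\mathcal S$ be a minimal set for which it fails. Then $\mathcal S$ has exactly $|\mathcal S|-1$ neighbours, and together with them it forms a connected graph. By the $ch$-separation, a connected subgraph contains at most $m_0$ model points when $h$ is small. Hence $|\mathcal S|\le m_0+1$, a contradiction.

Hall's theorem now gives both injections, and Theorem D follows. ∎

## References

- **[BG]** L. Boutet de Monvel, V. Guillemin, *The Spectral Theory of Toeplitz Operators*, Princeton, 1981.
- **[BMMP]** T. Barron, X. Ma, G. Marinescu, M. Pinsonnault, *Semi-classical properties of Berezin–Toeplitz operators with $C^k$-symbol*, arXiv:1310.3571.
- **[C1]** L. Charles, *Quasimodes and Bohr–Sommerfeld conditions for the Toeplitz operators*, Comm. PDE 28 (2003), 1527–1566.
- **[C2]** L. Charles, *Symbolic calculus for Toeplitz operators with half-forms*, arXiv:math/0602167.
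- **[C3]** L. Charles, *Subprincipal symbol for Toeplitz operators*, arXiv:1410.2066.
- **[CdV]** Y. Colin de Verdière, *Spectre conjoint d'opérateurs pseudo-différentiels qui commutent II*, Math. Z. 171 (1980).
- **[CF]** A. Córdoba, C. Fefferman, *Wave packets and Fourier integral operators*, Comm. PDE 3 (1978).
- **[CP]** L. Charles, L. Polterovich, *Sharp correspondence principle and quantum measurements*, St. Petersburg Math. J. 29 (2018), 177–207.
- **[DL]** A. Deleporte, Y. Le Floch, *Regular Bohr–Sommerfeld rules for non-self-adjoint Berezin–Toeplitz operators and complex Lagrangian states*, arXiv:2504.00965.
- **[Ka]** T. Kato, *Perturbation Theory for Linear Operators*, Springer.
- **[L1]** Y. Le Floch, *Singular Bohr–Sommerfeld conditions for 1D Toeplitz operators: elliptic case*, arXiv:1209.6340.
- **[L2]** Y. Le Floch, *Singular Bohr–Sommerfeld conditions for 1D Toeplitz operators: hyperbolic case*, arXiv:1309.5322.
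- **[Mi]** S. Mikkelsen, *Optimal semiclassical spectral asymptotics for differential operators with non-smooth coefficients*, arXiv:2209.06371.
- **[MM]** X. Ma, G. Marinescu, *Generalized Bergman kernels on symplectic manifolds*, Adv. Math. 217 (2008); arXiv:math/0411559.
- **[R]** N. Réguer, *Eigenvalues of non self-adjoint Toeplitz operators near an elliptic critical value with analytic regularity*, arXiv:2603.15090.
- **[T]** D. Tataru, *Strichartz estimates for operators with nonsmooth coefficients and the nonlinear wave equation*, Amer. J. Math. 122 (2000).
- **[V]** S. Vũ Ngọc, *WKB for semiclassical operators: How to fly over caustics (and more)*, arXiv:2603.25601.
- **[Z]** M. Zworski, *Semiclassical Analysis*, AMS, 2012.
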